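# A sorting proof of the sharp local free transportation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that $W_1^2(\mu,\nu)\le 2\mathcal H(\mu,\nu)$ for probability measures on $[-2,2]$, where $\mathcal H$ is the logarithmic energy of $\mu-\nu$. We prove this using only Fubini's theorem and elementary calculus. Replacing the two distribution functions by their minimum and maximum turns $W_1$ into a difference of means and does not increase the energy. Completing a square then gives the sharp constant and all cases of equality. The same argument gives the global free transportation inequality with an explicit constant, and the best constant on a finite union of intervals.

## 1. The theorem and earlier work

All measures are finite Borel measures on $\mathbb R$, possibly signed, with finite first absolute moment. A measure $\sigma$ is *neutral* if $\sigma(\mathbb R)=0$. It has *finite energy* if $\log|x-y|$ is integrable with respect to $|\sigma|\otimes|\sigma|$. In that case it has no atoms, and we set
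$$
\mathcal E(\sigma)=-\iint\log|x-y|\,\sigma(dx)\,\sigma(dy).
$$
Measures of finite energy form a vector space; the proof of this standard fact is recalled at the end of Section 2. For probability measures $\mu,\nu$, put $\mathcal H(\mu,\nu)=\mathcal E(\mu-\nu)$ if both have finite energy, and $\mathcal H(\mu,\nu)=+\infty$ otherwise, as in [P1].

Write $F_\sigma(x)=\sigma((-\infty,x])$. If $\sigma$ is neutral and $g$ is Lipschitz, then $\int g\,d\sigma=-\int g'F_\sigma\,dx$. This gives the usual formula for the Wasserstein distance on the line:
$$
W_1(\mu,\nu)=\sup_{\operatorname{Lip}(g)\le1}\int g\,d(\mu-\nu)=\int_{\mathbb R}|F_\mu-F_\nu|\,dx. \tag{1}
$$
On $[-2,2]$, let
$$
\beta(dx)=\frac{dx}{\pi\sqrt{4-x^2}},\qquad \rho(dx)=x\,\beta(dx).
$$
The arcsine law $\beta$ is the law of $2\cos t$ for $t$ uniform on $[0,2\pi]$. Hence $\rho$ is neutral and $\int x\,d\rho=2$.

**Theorem 1.** *For all probability measures $\mu,\nu$ on $[-2,2]$,*
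$$
W_1^2(\mu,\nu)\le 2\,\mathcal H(\mu,\nu).
$$
*When $\mathcal H(\mu,\nu)$ is finite, equality holds if and only if $\mu-\nu=c\rho$ for some $c\in\mathbb R$.*

The pair $\mu=(1+x/2)\beta$, $\nu=\beta$ shows that the constant $2$ is optimal.

**Earlier work.** The inequality and the sufficiency of the equality condition are Theorem 1 of Popescu [P1]. His proof uses three operators on $L^2(\beta)$ and their diagonalization by Chebyshev polynomials, taken from Ledoux and Popescu [LP]. That handles smooth densities. General measures are then reached through the Fourier representation of the energy, mollification and rescaling. Analogues on the circle appear in [P2].

Maïda and Maurel-Segala [MM] had earlier proved local and global $W_1$ inequalities relative to an equilibrium measure, without sharp constants. Chafaï, Hardy and Maïda [CHM] proved Coulomb versions in every dimension $d\ge2$, using localized test functions and regularization. Their result contains Popescu's inequality except for the sharp constant.

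**What is new.** The new step is to reduce the theorem to a bound on the first moment by sorting the two distribution functions. The proof then needs no operators, orthogonal expansions, Fourier transform or approximation. It treats all measures of finite energy at once, and even the positivity of $\mathcal H$ is proved rather than quoted. A streamlined spectral proof would still have to expand the logarithmic kernel, justify the expansion against singular measures, and compare all the modes. Here we compute the potential of the single measure $\rho$.

The ingredients are classical, and we prove them in full:

- Writing a convex kernel as a mixture of tent functions goes back to Pólya [Po]. For the logarithm it underlies the cone construction of Bacry and Muzy [BM].
- The resulting quadratic form is the $H^{1/2}$ Dirichlet form. That absolute values and truncations do not increase it is the contraction principle of Beurling and Deny [BD].
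- Identity (5) below is the degree-one case of the classical Chebyshev formula used in [LP].

I know of no earlier proof of Theorem 1 along these lines. Section 2 contains the whole proof, and Sections 3 and 4 are applications of the method.

## 2. Proof of Theorem 1

**Lemma 1.** *If $\sigma$ is neutral and has finite energy, then*
$$
\mathcal E(\sigma)=\int_0^\infty\!\!\int_{\mathbb R}\big(F_\sigma(a+\ell)-F_\sigma(a)\big)^2\,da\,\frac{d\ell}{\ell^2}. \tag{2}
$$
*In particular $\mathcal E(\sigma)\ge0$, with equality only for $\sigma=0$.*

*Proof.* The set of $a$ for which $(a,a+\ell]$ contains both $x$ and $y$ has length $(\ell-|x-y|)_+$. Therefore
$$
\int_{\mathbb R}\sigma\big((a,a+\ell]\big)^2\,da=\iint\big[(\ell-|x-y|)_+-(\ell-1)_+\big]\,\sigma(dx)\,\sigma(dy), \tag{3}
$$
where the term $(\ell-1)_+$ contributes nothing because $\sigma$ is neutral. For $d>0$,
$$
\int_0^\infty\frac{(\ell-d)_+-(\ell-1)_+}{\ell^2}\,d\ell=\lim_{R\to\infty}\Big(-\log d+\frac{d-1}{R}\Big)=-\log d.
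$$
For fixed $d$ the integrand has constant sign, so its absolute value has integral $|\log d|$. Since $\sigma$ has finite energy, Fubini's theorem applies when we integrate (3) against $d\ell/\ell^2$. This gives (2). ∎

**Lemma 2.** *Let $\tau$ be a neutral measure of finite energy on $[-2,2]$, and let $m=\int x\,d\tau$. Then*
$$
\mathcal E(\tau)-\frac{m^2}{2}=\mathcal E\Big(\tau-\frac m2\,\rho\Big)\ge0. \tag{4}
$$

*Proof.* We have $|2\cos s-2\cos t|=|e^{it}-e^{is}|\,|e^{it}-e^{-is}|$. Take logarithms and average over $t$. By rotation invariance, $\int\log|x-y|\,\beta(dy)$ equals a finite constant $\kappa$ for $x\in[-2,2]$. In particular $\beta$ and $\rho$ have finite energy.

Now integrate the identity
$$
\int_0^x\log|u-y|\,du=(x-y)\log|x-y|+y\log|y|-x
$$
against $\beta(dy)$. The odd function $y\log|y|$ contributes zero, and the terms $\kappa x$ on the two sides cancel. What remains is
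$$
-\int\log|x-y|\,\rho(dy)=x\qquad(|x|\le2). \tag{5}
$$
Expanding the square gives
$$
\mathcal E\Big(\tau-\frac m2\rho\Big)=\mathcal E(\tau)-m\int x\,d\tau+\frac{m^2}{4}\int x\,d\rho=\mathcal E(\tau)-\frac{m^2}{2},
$$
and the left side is nonnegative by Lemma 1. ∎

**Proof of Theorem 1.** We may assume that $\mu$ and $\nu$ have finite energy. Put $F=F_\mu-F_\nu$. Let $\mu'$ and $\nu'$ be the probability measures with distribution functions
$$
F_{\mu'}=\min(F_\mu,F_\nu),\qquad F_{\nu'}=\max(F_\mu,F_\nu).
$$
Since $\mu'+\nu'=\mu+\nu$, both are supported on $[-2,2]$ and have finite energy.

The neutral measure $\tau=\mu'-\nu'$ has $F_\tau=-|F|$, so (1) gives
$$
\int x\,d\tau=\int|F|\,dx=W_1(\mu,\nu).
$$
Since $\big||F(b)|-|F(a)|\big|\le|F(b)-F(a)|$, Lemma 1 gives $\mathcal E(\tau)\le\mathcal H(\mu,\nu)$. By Lemma 2,
$$
W_1^2(\mu,\nu)=\Big(\int x\,d\tau\Big)^2\le2\,\mathcal E(\tau)\le2\,\mathcal H(\mu,\nu). \tag{6}
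$$

*Equality.* If $\mu-\nu=c\rho$, then $\mathcal H(\mu,\nu)=2c^2$ by (5), while $W_1(\mu,\nu)\ge|\int x\,d(\mu-\nu)|=2|c|$. So equality holds.

Conversely, suppose both inequalities in (6) are equalities. By (4) and Lemma 1, the first forces $\tau$ to be a multiple of $\rho$. By (2), the second forces $F(a)F(b)\ge0$ for almost all $(a,b)$. The continuous function $F$ therefore does not change sign, and $\mu-\nu=\pm\tau$. ∎

**Integrability.** For completeness, we check that sums of finite-energy measures have finite energy, a fact already implicit in the definition of $\mathcal H$. It suffices to treat the cross term for positive measures $\mu,\nu$. First moments control $\log_+|x-y|$. The singular part $\log_+(1/d)$ differs by at most $1$ from $k(d)=\int_0^1(\ell-d)_+\,\ell^{-2}d\ell$. With $I=(a,a+\ell]$, Tonelli's theorem gives
$$
\iint k(|x-y|)\,\mu(dx)\,\nu(dy)=\int_0^1\!\!\int_{\mathbb R}\mu(I)\nu(I)\,da\,\frac{d\ell}{\ell^2}.
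$$
This is finite because $2\mu(I)\nu(I)\le\mu(I)^2+\nu(I)^2$ and the same identity applies to $(\mu,\mu)$ and $(\nu,\nu)$.

**Scaling.** Dilations preserve the energy of a neutral measure. On $[-B,B]$, Lemma 2 therefore gives
$$
\Big(\int x\,d\tau\Big)^2\le\frac{B^2}{2}\,\mathcal E(\tau), \tag{7}
$$
and the sharp constant in Theorem 1 becomes $B^2/2$.

## 3. The global inequality

Replacing $|F|$ by a truncation of $|F|$ gives the inequality of [MM], which is also Theorem 2 of [P1].

Let $V:\mathbb R\to\mathbb R$ be Borel and bounded below, with $\liminf_{|x|\to\infty}V(x)/x^2>0$. For a probability measure $\mu$, put $E_V(\mu)=\int V\,d\mu+\mathcal E(\mu)$. The value is $+\infty$ unless $\int V\,d\mu<\infty$ and $\mu$ has finite energy.

As in [P1], we start from the equilibrium measure $\mu_V$. It is a compactly supported probability measure of finite energy such that, for some constant $c_V$, the function
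$$
Q(x)=V(x)-2\int\log|x-y|\,\mu_V(dy)-c_V
$$
vanishes $\mu_V$-almost everywhere and is nonnegative almost everywhere for every probability measure of finite energy. Such a measure exists whenever $V$ is lower semicontinuous [ST, Theorem I.1.3]. We use only the properties just listed.

By the growth of $V$, there are $A,B>0$ such that $\mu_V$ is supported on $[-B,B]$ and $Q(x)\ge Ax^2$ for $|x|>B$.

**Theorem 2.** *For every probability measure $\mu$ on $\mathbb R$,*
$$
W_1^2(\mu,\mu_V)\le\Big(\frac{B^2}{2}+\frac4A\Big)\big(E_V(\mu)-E_V(\mu_V)\big).
$$

*Proof.* Assume $E_V(\mu)<\infty$. Write $\mathcal H=\mathcal H(\mu,\mu_V)$ and $M=(\int_{|x|>B}x^2\,d\mu)^{1/2}$. Expanding the energy around $\mu_V$ gives
$$
E_V(\mu)-E_V(\mu_V)=\mathcal H+\int Q\,d\mu\ge\mathcal H+AM^2. \tag{8}
$$
Put
$$
F=F_\mu-F_{\mu_V},\qquad \varepsilon=\mu(\{|x|>B\}),\qquad G=(|F|-\varepsilon)_+.
$$
Then $G$ vanishes outside $[-B,B]$, and for $a<b$,
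$$
|G(b)-G(a)|\le|F(b)-F(a)|\le(\mu+\mu_V)\big((a,b]\big).
$$
Hence $-G=F_\tau$ for a neutral measure $\tau$ on $[-B,B]$ with $|\tau|\le\mu+\mu_V$. In particular $\tau$ has finite energy. Lemma 1 gives $\mathcal E(\tau)\le\mathcal H$, so (7) gives $\int G\,dx\le B\sqrt{\mathcal H/2}$.

Since $\int_{|x|>B}|F|\,dx=\int_{|x|>B}(|x|-B)\,d\mu$, formula (1) yields
$$
W_1(\mu,\mu_V)\le\int G\,dx+2B\varepsilon+\int_{|x|>B}(|x|-B)\,d\mu\le B\sqrt{\mathcal H/2}+2M.
$$
The Cauchy–Schwarz inequality and (8) finish the proof. ∎

## 4. Finite unions of intervals

In the closing remarks of [P1], Popescu asks about the best constant and the extremal measures when the interval is replaced by a set $K$, such as a finite union of intervals. Sorting never moves mass outside $K$, because $\mu'+\nu'=\mu+\nu$. So we need only a substitute for $\rho$.

Let $K=\bigcup_{j=1}^n[a_j,b_j]$, where $a_1<b_1<\dots<a_n<b_n$. Let $s(z)$ be the square root of $\prod_j(z-a_j)(z-b_j)$ that is holomorphic off $K$ and asymptotic to $z^n$. It is real and nonzero in the gaps of $K$. Its two boundary values on $K$ are purely imaginary and opposite.

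There is a unique real polynomial $p$ such that, for some constant $C_K$,
$$
\frac{p(z)}{s(z)}=1+\frac{C_K}{z^2}+O(z^{-3})\quad(z\to\infty),\qquad \int_{b_j}^{a_{j+1}}\frac{p(x)}{s(x)}\,dx=0\quad(1\le j<n).
$$
Indeed, the first condition says that $p$ has degree $n$ and fixes its two leading coefficients. The others are $n-1$ linear equations for the remaining $n-1$ coefficients. A solution of the homogeneous system has degree at most $n-2$ and a zero in each of the $n-1$ gaps, so it vanishes.

Define a measure on $K$ by
$$
\rho_K(dx)=-\frac1\pi\operatorname{Im}\frac{p(x)}{s(x+i0)}\,dx.
$$

**Theorem 3.** *For all probability measures $\mu,\nu$ on $K$,*
$$
W_1^2(\mu,\nu)\le C_K\,\mathcal H(\mu,\nu),
$$
*and $C_K$ is optimal. When $\mathcal H(\mu,\nu)$ is finite, equality holds if and only if $\mu-\nu$ is a multiple of $\rho_K$.*

*Proof.* The function $p/s$ has at most inverse square root singularities at the endpoints. Cauchy's formula, with the contour collapsed onto $K$, gives
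$$
\frac{p(z)}{s(z)}-1=\int\frac{\rho_K(dy)}{z-y}. \tag{9}
$$
Expanding at infinity shows that $\rho_K$ is neutral and $\int x\,d\rho_K=C_K$.

The density of $\rho_K$ lies in $L^{3/2}$. By Hölder's inequality, $\rho_K$ has finite energy and its potential $U(z)=-\int\log|z-y|\,\rho_K(dy)$ is continuous on $\mathbb C$. By (9), for $\eta>0$,
$$
\frac{d}{dx}\big(U(x+i\eta)-x\big)=-\operatorname{Re}\frac{p(x+i\eta)}{s(x+i\eta)}.
$$
Integrate between two points of $K$ and let $\eta\downarrow0$. Dominated convergence applies because $|s(x+i\eta)|\ge|s(x+i0)|$. The limiting integrand vanishes almost everywhere on $K$ and has integral zero over each gap. So $U(x)-x$ is constant on $K$.

It follows that $C_K=\mathcal E(\rho_K)$, which is positive by Lemma 1. For every neutral $\tau$ of finite energy on $K$, with $m=\int x\,d\tau$, it also follows that
$$
\mathcal E(\tau)-\frac{m^2}{C_K}=\mathcal E\Big(\tau-\frac{m}{C_K}\,\rho_K\Big)\ge0.
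$$
With this identity in place of (4), the proof of Theorem 1 gives the inequality and its equality cases. The normalized positive and negative parts of $\rho_K$ attain equality. ∎

For $K=[-2,2]$ we have $p(z)=z$, and we recover $\rho_K=\rho$ and $C_K=2$.

## References

Theorem numbers in [P1] refer to the arXiv version.

[BD] A. Beurling and J. Deny, *Dirichlet spaces*, Proc. Nat. Acad. Sci. USA 45 (1959).

[BM] E. Bacry and J.-F. Muzy, *Log-infinitely divisible multifractal processes*, Comm. Math. Phys. 236 (2003).

[CHM] D. Chafaï, A. Hardy and M. Maïda, *Concentration for Coulomb gases and Coulomb transport inequalities*, arXiv:1610.00980.

[LP] M. Ledoux and I. Popescu, *The one dimensional free Poincaré inequality*, arXiv:1105.2031.

[MM] M. Maïda and É. Maurel-Segala, *Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices*, arXiv:1204.3208.

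[P1] I. Popescu, *Local functional inequalities in one dimensional free probability*, arXiv:1209.2970.

[P2] I. Popescu, *Free functional inequalities on the circle*, arXiv:1511.05274.

[Po] G. Pólya, *Remarks on characteristic functions*, Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability, 1949.

[ST] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
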